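\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The $H^\infty$--Calculus and Fourier Coefficients of Groups]
{The $H^\infty$--Functional Calculus and Fourier Coefficients of $C_0$--Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kalton and Weis proved that the generator of a $C_0$--group $T_t$ has an
$H^\infty$--calculus on a strip if $e^{-a|t|}T_t$ is $\gamma$--bounded for some
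$a$, and that the converse holds on spaces with property $(\alpha)$. We derive
both implications from one formula, which expresses $f(A)$ through powers of the
Fourier coefficients of $e^{-\lambda t}T_t$ on $[0,1]$. Second powers give the
theorem and fourth powers give its converse. Only finite random sums are needed,
and no spaces of $\gamma$--radonifying operators occur. The corresponding theorem
on imaginary powers of sectorial operators follows.
\end{abstract}

\maketitle

\section{Introduction}

On a Hilbert space, every generator of a $C_0$--group has an
$H^\infty$--calculus on a vertical strip. This result of Boyadzhiev and
deLaubenfels \cite{BD} fails already for the translation group on $L_p(\R)$,
$p\neq2$. Kalton and Weis found the right extension to Banach spaces
\cite[Theorem 6.8]{KW}: if $\{e^{-a|t|}T_t:t\in\R\}$ is $\gamma$--bounded, then
the generator $A$ has an $H^\infty$--calculus on every strip $|\re z|<b$ with
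$b>a$. Under Pisier's property $(\alpha)$ the converse holds too, again with an
arbitrarily small loss in the width. Our purpose is to give a short proof of this
theorem.

The difficulty is that the Dunford integral
\begin{equation}\label{dunford}
f(A)=\frac1{2\pi i}\int_{\partial S(c)}f(\lambda)R(\lambda,A)\,d\lambda
\end{equation}
over the lines $\re\lambda=\pm c$ is singular for a merely bounded $f$. In
\cite{KW} it is estimated by means of square function spaces $\gamma(\Omega,X)$,
their duals, a multiplier theorem and the Hilbert transform. The converse is
obtained there from an operator--valued calculus on a space of random sequences.
The shortest earlier proof of the first implication known to us is due to Haase
\cite[Theorem 6.5]{Ha2}. He factors $f(A)$ through a convolution operator on
$\gamma(\R,X)$, with weights that come from writing $1/\cosh(\omega t)$ as a
convolution. That proof still rests on the $\gamma$--multiplier theorem and on
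the extension of $L_2$--bounded operators to $\gamma(\R,X)$. For related
approaches see \cite{LeM,KLW}, and for the converse in the sectorial case see
\cite[Theorem 5.3]{KW1}.

We use none of these tools. In {\sl Section 2} we show by Cauchy's theorem that
the resolvent in \eqref{dunford} may be replaced by
$$
(I-e^{-\lambda}T_1)^{-1}\Bigl(\int_0^1e^{-\lambda t}T_t\,dt\Bigr)^k
$$
for any $k\geq2$. The first factor is $2\pi i$--periodic, so the contour folds up
into two segments of finite length. What remains to be estimated is a sum of
$k$--th powers of Fourier coefficients. {\sl Section 3} contains two elementary
estimates for such sums. In {\sl Section 4} we obtain the theorem by taking $k=2$
and $k=4$. An example there shows that property $(\alpha)$, which is assumed in
\cite[Theorem 6.8]{KW}, cannot be weakened to finite cotype as the abstract of
\cite{KW} suggests. {\sl Section 5} treats imaginary powers
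\cite[Corollary 7.5]{KW}. The square function characterizations
\cite[Theorems 6.2 and 7.2]{KW}, through which the original proofs pass, are
neither used nor reproved.

Several ideas are borrowed. The expression of the resolvent through an integral
over $[0,1]$ is familiar from the Gearhart--Pr\"uss theorem \cite{Pr}. Fourier
coefficients of localized orbits occur in \cite[Lemma 6.4]{KW}. Changing the
Cauchy kernel and cutting the contour into congruent pieces are established
devices, cf.~\cite{HH,KW1}. Lemma \ref{gauss} is the finite dimensional core of
the Gaussian arguments of \cite{KW,Ha2,LeM}, and Lemma \ref{alpha} is the usual
way of applying property $(\alpha)$, as in \cite{CPSW,KW1}. Our contribution is
formula \eqref{fold}, which we have not seen elsewhere, and the observation that
it reduces the whole theorem to these two lemmas.

\medskip

{\bf Notations.}
Banach spaces are complex, and integrals of strongly continuous operator
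functions are taken in the strong sense. Put $S(a)=\{z:|\re z|<a\}$. A closed,
densely defined operator $A$ is of {\sl strip--type} if, for some $a$, its
resolvent exists and is bounded outside $S(a)$. The infimum of these $a$ is
$w(A)$. If $A$ generates a $C_0$--group, then by the Laplace transform it is of
strip--type with
$$
w(A)\leq\omega(T_t):=\inf\{\omega\geq0:\textstyle\sup_{t\in\R}
e^{-\omega|t|}\|T_t\|<\infty\}.
$$

Let $a>w(A)$. The space $H_0^\infty(S(a))$ consists of the
$f\in H^\infty(S(a))$ which are $O(|z|^{-1-\varepsilon})$ at infinity for some
$\varepsilon>0$. For such $f$ we define $f(A)$ by \eqref{dunford}, with positive
orientation and any $c\in(w(A),a)$. The operator $A$ has an
{\sl $H^\infty(S(a))$--calculus} if $\|f(A)\|\leq C\|f\|_\infty$ for all these
$f$. In that case $f\mapsto f(A)$ extends to a bounded unital homomorphism on
$H^\infty(S(a))$, which sends $(\lambda-z)^{-1}$ to $R(\lambda,A)$ for
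$|\re\lambda|>a$. It satisfies the {\sl convergence lemma}: if $f_n\to f$
pointwise and boundedly on $S(a)$, then $f_n(A)\to f(A)$ strongly. For these basic
facts see \cite[Lemma 2.1]{CDMY} and, for strips, \cite[Chapters 4 and 5]{Ha1}.

Let $(r_j)$, $(r_n')$ be independent Rademacher sequences, and let $(g_j)$ be
independent complex Gaussian variables with mean $0$ and $\E|g_j|^2=1$. We write
$\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$ and, for finite sequences in $X$,
$\|(x_j)_j\|_\gamma=\|\sum_jg_jx_j\|_2$. A set $\tau\subset B(X)$ is
{\sl $\gamma$--bounded} with bound $M$ if
$$
\|(N_jx_j)_j\|_\gamma\leq M\|(x_j)_j\|_\gamma
$$
for all finite choices of $N_j\in\tau$ and $x_j\in X$. Real Gaussian variables
give the same notion, since they change $\|\cdot\|_\gamma$ by a factor of at most
$\sqrt2$. With $r_j$ in place of $g_j$ one obtains {\sl $R$--boundedness}. An
$R$--bounded set is $\gamma$--bounded: apply the definition to the vectors
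$g_jx_j$ and note that $(r_jg_j)$ is distributed like $(g_j)$. Both kinds of
bounds pass to strong limits. Finally, $X$ has {\sl property $(\alpha)$} if there
is a constant $\alpha$ such that
$$
\Bigl\|\sum_{j,n}r_jr_n'c_{jn}x_{jn}\Bigr\|_2
\leq\alpha\Bigl\|\sum_{j,n}r_jr_n'x_{jn}\Bigr\|_2
$$
for all finite families $x_{jn}\in X$ and scalars $|c_{jn}|\leq1$.

\section{The Dunford integral over one period}

Let $A$ generate a $C_0$--group $T_t$ and fix $c>\omega(T_t)$. Put
$$
U(\lambda)=\int_0^1e^{-\lambda t}T_t\,dt,\qquad
Q(\lambda)=(I-e^{-\lambda}T_1)^{-1}.
$$
The function $U$ is entire and bounded on vertical strips, and
$U(\lambda+2\pi in)$ is the $n$--th Fourier coefficient of $e^{-\lambda t}T_t$ on
$[0,1]$. Since $T_1$ and $T_1^{-1}$ have spectral radius less than $e^c$, the
function $Q$ is defined and continuous on $\partial S(c)$. It has period
$2\pi i$. Let $\Gamma$ be the part of $\partial S(c)$ where
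$0\leq\im\lambda\leq2\pi$. It has length $4\pi$, and we put
$q=\max_{\lambda\in\Gamma}\|Q(\lambda)\|$.

\begin{proposition}\label{formula}
For $b>c$, $f\in H_0^\infty(S(b))$ and every integer $k\geq2$,
\begin{equation}\label{fold}
f(A)=\frac1{2\pi i}\int_\Gamma Q(\lambda)
\sum_{n\in\Z}f(\lambda+2\pi in)\,U(\lambda+2\pi in)^k\,d\lambda .
\end{equation}
The series converges in norm, uniformly on $\Gamma$.
\end{proposition}

\begin{proof}
Let $\lambda\in\partial S(c)$. The derivative of
$t\mapsto e^{-\lambda t}T_tR(\lambda,A)x$ is $-e^{-\lambda t}T_tx$, so
$$
(I-e^{-\lambda s}T_s)R(\lambda,A)=\int_0^se^{-\lambda t}T_t\,dt .
$$
Taking $s=1$ gives $R(\lambda,A)=Q(\lambda)U(\lambda)$. Integrating over
$s\in[0,1]$ gives
$$
(I-U(\lambda))R(\lambda,A)=\int_0^1(1-t)e^{-\lambda t}T_t\,dt=:V(\lambda).
$$
All these operators commute, and therefore
$$
R(\lambda,A)-Q(\lambda)U(\lambda)^k=(I-U(\lambda)^{k-1})R(\lambda,A)
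=\sum_{j=0}^{k-2}U(\lambda)^jV(\lambda).
$$
The right hand side is entire and bounded on $S(b)$. By Cauchy's theorem its
integral against $f$ over $\partial S(c)$ vanishes. Hence we may replace
$R(\lambda,A)$ by $Q(\lambda)U(\lambda)^k$ in \eqref{dunford}. Now cut
$\partial S(c)$ into the translates $\Gamma+2\pi in$ and use the periodicity of
$Q$. The series converges uniformly by the decay of $f$.
\end{proof}

\section{Two estimates for random sums}

We need two standard inequalities. For $y_1,\dots,y_m\in X$ and a scalar
$m\times m$ matrix $(a_{jl})$ of norm at most $1$ on $\ell_2^m$,
\begin{equation}\label{basic}
\Bigl\|\sum_jy_j\Bigr\|\leq\sqrt m\,\|(y_j)_j\|_\gamma,\qquad
\Bigl\|\Bigl(\sum_la_{jl}y_l\Bigr)_j\Bigr\|_\gamma\leq\|(y_l)_l\|_\gamma .
\end{equation}
The first is the Cauchy--Schwarz inequality applied to
$\sum_jy_j=\E(\sum_l\overline{g_l})(\sum_jg_jy_j)$. The second is an equality for
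unitary matrices, since these preserve the distribution of $(g_j)$. Every
contraction is the mean of two unitary matrices, as one sees by writing its
singular values as $\frac12(e^{i\theta_j}+e^{-i\theta_j})$.

\begin{lemma}\label{gauss}
Let $N:[0,1]\to B(X)$ be strongly continuous, and suppose that its range is
$\gamma$--bounded with bound $M$. Put
$\widehat N(n)=\int_0^1e^{-2\pi int}N(t)\,dt$. Then for finite $F\subset\Z$ and
$|c_n|\leq1$,
$$
\Bigl\|\sum_{n\in F}c_n\widehat N(n)^2\Bigr\|\leq M^2 .
$$
\end{lemma}

\begin{proof}
Take $m$ so large that the elements of $F$ are distinct modulo $m$. Then the
vectors $e_n=(m^{-1/2}e^{-2\pi inj/m})_{j=1}^m$, $n\in F$, are orthonormal. The
matrix $a_{jl}=\sum_{n\in F}c_ne_n(j)e_n(l)$ maps $\overline{e_n}$ to $c_ne_n$
and vanishes on the vectors orthogonal to all $\overline{e_n}$. So it is a
contraction.

Put $N_j=N(j/m)$. The operators $\widehat N_m(n)=m^{-1/2}\sum_je_n(j)N_j$ are
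Riemann sums for $\widehat N(n)$. Using \eqref{basic} and $\gamma$--boundedness
in turn, we get
\begin{align*}
\Bigl\|\sum_{n\in F}c_n\widehat N_m(n)^2x\Bigr\|
&=\frac1m\Bigl\|\sum_jN_j\sum_la_{jl}N_lx\Bigr\|
\leq\frac M{\sqrt m}\Bigl\|\Bigl(\sum_la_{jl}N_lx\Bigr)_j\Bigr\|_\gamma\\
&\leq\frac M{\sqrt m}\|(N_lx)_l\|_\gamma
\leq\frac{M^2}{\sqrt m}\|(x)_{l=1}^m\|_\gamma=M^2\|x\|.
\end{align*}
As $m\to\infty$, the uniformly bounded operators $\widehat N_m(n)$ converge
strongly to $\widehat N(n)$, and so their squares converge strongly to
$\widehat N(n)^2$.
\end{proof}

\begin{lemma}\label{alpha}
Let $X$ have property $(\alpha)$. Suppose that $W_n\in B(X)$, $n\in\Z$, satisfy
$\|\sum_{n\in F}\pm W_n\|\leq K$ for all finite $F\subset\Z$ and all signs. Then
the set of all finite sums $\sum_nc_nW_n^2$ with $|c_n|\leq1$ is $R$--bounded
with bound $\alpha K^2$.
\end{lemma}

\begin{proof}
Consider finitely many such sums, with coefficients $c_{jn}$ supported in a
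common finite set $F$. The random operator $W=\sum_{n\in F}r_n'W_n$ has norm at
most $K$. If $\E'$ denotes the expectation in the variables $r_n'$, then
\begin{align*}
\Bigl\|\sum_{j,n}r_jc_{jn}W_n^2x_j\Bigr\|_2
&=\Bigl\|\E'\Bigl(W\sum_{j,n}r_jr_n'c_{jn}W_nx_j\Bigr)\Bigr\|_2
\leq\alpha K\Bigl\|\sum_{j,n}r_jr_n'W_nx_j\Bigr\|_2\\
&=\alpha K\Bigl\|W\sum_jr_jx_j\Bigr\|_2
\leq\alpha K^2\Bigl\|\sum_jr_jx_j\Bigr\|_2 .\qedhere
\end{align*}
\end{proof}

\section{Generators of $C_0$--groups}

The following theorem contains \cite[Theorem 6.8]{KW}. (The weight in part b) is
printed there as $e^{-bt}$; the proof shows that $e^{-b|t|}$ is meant.)

\begin{theorem}\label{main}
Let $X$ be a Banach space and $A$ an operator of strip--type on $X$.

\noindent a) If $A$ generates a $C_0$--group $T_t$ for which
$\{T_t:0\leq t\leq1\}$ is $\gamma$--bounded, then $A$ has an
$H^\infty(S(b))$--calculus for every $b>\omega(T_t)$. In particular, if
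$\{e^{-a|t|}T_t:t\in\R\}$ is $\gamma$--bounded or $R$--bounded for some $a\geq0$,
then $A$ has an $H^\infty(S(b))$--calculus for every $b>a$.

\noindent b) If $X$ has property $(\alpha)$ and $A$ has an
$H^\infty(S(a))$--calculus, then $A$ generates a $C_0$--group $T_t$. For every
$b>a$ the set $\{f(A):\|f\|_{H^\infty(S(b))}\leq1\}$, and in particular its
subset $\{e^{-b|t|}T_t:t\in\R\}$, is $R$--bounded and $\gamma$--bounded.
\end{theorem}

\begin{proof}
a) Let $M$ be a $\gamma$--bound for $\{T_t:0\leq t\leq1\}$ and choose
$c\in(\omega(T_t),b)$. For $\lambda\in\Gamma$ the function
$N(t)=e^{-\lambda t}T_t$ has $\gamma$--bound $e^cM$ on $[0,1]$, by \eqref{basic}
for diagonal matrices. Also $\widehat N(n)=U(\lambda+2\pi in)$. So by Lemma
\ref{gauss} the series in \eqref{fold} with $k=2$ has norm at most
$e^{2c}M^2\|f\|_\infty$. Hence
$$
\|f(A)\|\leq2qe^{2c}M^2\|f\|_{H^\infty(S(b))},\qquad f\in H_0^\infty(S(b)).
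$$
If $\{e^{-a|t|}T_t:t\in\R\}$ is $\gamma$--bounded, then $\omega(T_t)\leq a$, and
$\{T_t:0\leq t\leq1\}$ is $\gamma$--bounded by \eqref{basic}. This gives the
second statement.

b) Let $C$ be the norm of the calculus on $H^\infty(S(a))$ and put
$T_t=(e^{tz})(A)$. This is a group with $\|T_t\|\leq Ce^{a|t|}$, and it is
strongly continuous by the convergence lemma. The same lemma, applied to Riemann
sums, gives
\begin{equation}\label{phillips}
\int_0^se^{-\lambda t}T_t\,dt=\Bigl(\int_0^se^{t(z-\lambda)}\,dt\Bigr)(A),
\qquad s>0,\ \lambda\in\C .
\end{equation}
For $\lambda>a$ and $s\to\infty$ the right hand side tends strongly to
$R(\lambda,A)$. Thus $A$ is the generator of $T_t$.

Choose $c\in(a,b)$ and fix $\lambda\in\Gamma$. By \eqref{phillips} we have
$U(\lambda+2\pi in)=u_n(A)$, where $u_n(z)$ is the $n$--th Fourier coefficient of
$t\mapsto e^{t(z-\lambda)}$ on $[0,1]$. Parseval's identity gives
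$$
\sum_{n\in\Z}|u_n(z)|^2=\int_0^1|e^{t(z-\lambda)}|^2\,dt\leq e^{2(a+c)},
\qquad z\in S(a).
$$
So the operators $W_n=U(\lambda+2\pi in)^2=u_n^2(A)$ satisfy the hypothesis of
Lemma \ref{alpha} with $K=Ce^{2(a+c)}$, independently of $\lambda$.

Now let $f_1,\dots,f_m\in H_0^\infty(S(b))$ with $\|f_j\|_\infty\leq1$. For $k=4$
the series in \eqref{fold} for $f_j$ is $\sum_nf_j(\lambda+2\pi in)W_n^2$. Lemma
\ref{alpha} and Minkowski's inequality for the integral over $\Gamma$ yield
$$
\Bigl\|\sum_jr_jf_j(A)x_j\Bigr\|_2\leq2q\alpha K^2\Bigl\|\sum_jr_jx_j\Bigr\|_2 .
$$
For arbitrary $f_j$ in the unit ball of $H^\infty(S(b))$, apply this to
$f_j(z)e^{\varepsilon(z^2-b^2)}$ and let $\varepsilon\downarrow0$, using the
convergence lemma. Finally, the functions $e^{tz-b|t|}$, $t\in\R$, belong to this
unit ball.
\end{proof}

The next example is not needed for the theorem. It shows that finite cotype is
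not enough in part b). For a related characterization of property $(\alpha)$ by
the $\gamma$--boundedness of a group, see \cite[Section 6]{Ar}.

\begin{example}
Let $Y$ have finite cotype and fail property $(\alpha)$, e.g.\ a Schatten class
$S_p$ with $1<p<\infty$, $p\neq2$ (see \cite[Chapter 7]{HNVW}). Let $X$ be the
closed span of the functions $r_n'y$, $n\geq1$, $y\in Y$, in $L_2(\Omega,Y)$. Then
$X$ has finite cotype. By the contraction principle, every bounded sequence
$(d_n)$ defines an operator $r_n'y\mapsto d_nr_n'y$ on $X$ of norm at most
$2\sup|d_n|$. The sequences $d_n=e^{2\pi int}$ define a $C_0$--group $T_t$. Its
generator $A$ has an $H^\infty(S(a))$--calculus for every $a>0$, because $f(A)$
is given by $d_n=f(2\pi in)$.

Suppose that $\{e^{-b|t|}T_t:t\in\R\}$ were $\gamma$--bounded for some $b$. Then
$\{T_t:0\leq t\leq1\}$ would be $R$--bounded, since Gaussian and Rademacher sums
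are equivalent in spaces of finite cotype \cite[Chapter 7]{HNVW}. Let $(c_{jl})$
be an $m\times m$ matrix with unimodular entries. Pick $t_j\in[0,1]$ such that
$1,t_1,\dots,t_m$ are rationally independent. By Kronecker's theorem there are
distinct $n_1,\dots,n_m\geq1$ for which all $e^{2\pi in_lt_j}$ are as close to
$c_{jl}$ as we wish. Testing $R$--boundedness on $T_{t_j}$ and
$x_j=\sum_lr_{n_l}'y_{jl}$ gives the inequality of property $(\alpha)$ in $Y$ for
$(c_{jl})$, with a constant independent of the matrix. By convexity it holds for
all $|c_{jl}|\leq1$, a contradiction.
\end{example}

\section{$H^\infty$--calculus for sectorial operators}

Let $A$ be a sectorial operator with dense domain and range, with angle of
sectoriality $\omega(A)$, and let
$\Sigma(\sigma)=\{\lambda\neq0:|\arg\lambda|<\sigma\}$. We use the standard
correspondence between $A$ and $B=i\log A$
\cite[Sections 3.5, 4.2, 4.3 and 5.3]{Ha1}:
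\begin{itemize}
\item[(i)] $B$ is of strip--type and $w(B)=\omega(A)$.
\item[(ii)] $A$ has bounded imaginary powers if and only if $B$ generates a
$C_0$--group, and this group is then $A^{it}$.
\item[(iii)] For $\omega(A)<\sigma\leq\pi$, the operator $A$ has an
$H^\infty(\Sigma(\sigma))$--calculus if and only if $B$ has an
$H^\infty(S(\sigma))$--calculus.
\end{itemize}
With these facts Theorem \ref{main} turns into \cite[Corollary 7.5]{KW}.

\begin{corollary}
a) If $A$ has bounded imaginary powers and $\{A^{it}:0\leq t\leq1\}$ is
$\gamma$--bounded, then $A$ has an $H^\infty(\Sigma(\sigma))$--calculus whenever
$\omega(A^{it})<\sigma\leq\pi$. In particular, this holds for
$\theta<\sigma\leq\pi$ if $\{e^{-\theta|t|}A^{it}:t\in\R\}$ is $\gamma$--bounded.

\noindent b) If $X$ has property $(\alpha)$ and $A$ has an
$H^\infty(\Sigma(\sigma))$--calculus, then $A$ has bounded imaginary powers, and
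$\{e^{-\theta|t|}A^{it}:t\in\R\}$ is $R$--bounded and $\gamma$--bounded for every
$\theta>\sigma$.
\end{corollary}

\begin{proof}
a) By (i) and (ii) we have $\omega(A)=w(B)\leq\omega(A^{it})<\sigma$. Apply
Theorem \ref{main}a) to $B$ and use (iii).

b) By (iii), Theorem \ref{main}b) applies to $B$ with $a=\sigma$. By (ii), the
group it provides is $A^{it}$.
\end{proof}

\end{document}
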